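\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\g}{\mathfrak}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\HC}{\BB H_{\BB C}}

\usepackage[OT2,T1]{fontenc}
\newcommand\textcyr[1]{{\fontencoding{OT2}\fontfamily{wncyr}\selectfont #1}}
\newcommand{\Zh}{\textit{\textcyr{Zh}}}
\newcommand{\Sh}{\textit{\textcyr{Sh}}}

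\begin{document}

\title{\bf Classification of Conformal-Invariant Algebras
in Quaternionic Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the simple conformal-invariant associative and Lie algebras of
quaternionic functions. The underlying space may be any Harish-Chandra module
whose irreducible components occur in spaces of vector valued Laurent
polynomials on $\BB H^{\times}$. The multiplication may be any equivariant
bilinear map; no locality, continuity or unitarity is assumed.
The infinite dimensional algebras turn out to be the current algebras and the
Lie algebras of all vector fields, and the same holds for the conformal
algebra in every dimension $n \ge 4$.
It follows that on the spaces $\Zh$, ${\cal W}$ and ${\cal W}'$ of Frenkel and
Libine, with arbitrary matrix coefficients, every invariant Lie bracket is
solvable and every invariant associative product is nilpotent.
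This answers in the negative their question about an analogue of loop algebras
on these spaces.
The main step is a theorem saying that the Jacobi identity forces locality.
\end{abstract}

\section{Introduction}

Complex analysis comes with an algebra. The Laurent polynomials
$\BB C[z,z^{-1}]$ can be multiplied, and the conformal Lie algebra
$\g{sl}(2,\BB C)$ acts by derivations on them, on the loop algebras and on the
Witt algebra. In quaternionic analysis a product of regular functions need not
be regular. Frenkel and Libine \cite{FL2, FL3} have proposed to look for the
missing algebra among larger representations of the conformal Lie algebra
$\g g = \g{sl}(2,\HC)$, where $\HC = \BB C \otimes \BB H$.
Their candidates are the spaces
$$
\Zh = \BB C[z_{11},z_{12},z_{21},z_{22},N(Z)^{-1}], \qquad
{\cal W} = \HC \otimes \Zh, \qquad {\cal W}' = \HC \otimes \Zh,
$$
where $N(Z)=\det Z$. The actions on them are the derivatives of
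\begin{align*}
\bigl( \rho_1(h)f \bigr)(Z) &= \frac{f(\tilde Z)}{N(cZ+d) \cdot N(a'-Zc')}, \\
\bigl( \rho_2(h)F \bigr)(Z) &= \frac{(cZ+d)^{-1}}{N(cZ+d)} \cdot F(\tilde Z)
\cdot \frac{(a'-Zc')^{-1}}{N(a'-Zc')}, \\
\bigl( \rho'_2(h)F \bigr)(Z) &= \frac{a'-Zc'}{N(a'-Zc')} \cdot F(\tilde Z)
\cdot \frac{cZ+d}{N(cZ+d)}
\end{align*}
respectively, with
$h = \bigl(\begin{smallmatrix} a' & b' \\ c' & d' \end{smallmatrix}\bigr)$,
$h^{-1} = \bigl(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\bigr)$
and $\tilde Z = (aZ+b)(cZ+d)^{-1}$.

These spaces have many invariant operations. For example, the integrals
\begin{equation}  \label{3form}
\iiint \frac{f_1(Z_1) \, f_2(Z_2) \, f_3(Z_3) \,dV_{Z_1} dV_{Z_2} dV_{Z_3}}
{N(Z_1-Z_2) N(Z_2-Z_3) N(Z_3-Z_1)}
\end{equation}
over three dilated copies of $U(2)$ give six invariant multiplications on
$\Zh$. The reproducing kernels of regular and quasi regular functions give
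similar trilinear forms on ${\cal W}'$ and ${\cal W}$ \cite{FL3}.
In one complex variable such integrals encode the commutation relations of a
loop algebra. The quaternionic products constructed in \cite{FL2} are not
associative, and the six forms of \cite{FL3} do not lead to a counterpart of
loop algebras. The paper \cite{FL3} ends by asking whether the remaining
intertwining operators make ${\cal W}$ or ${\cal W}'$ into an interesting
Lie algebra. Behind this stands a more general problem: {\em which spaces of
quaternionic functions can be made into conformal-invariant associative or Lie
algebras?}

In this paper we solve this problem for simple algebras. We allow any
Harish-Chandra module whose irreducible components occur in spaces of vector
valued Laurent polynomials on $\HC^{\times}$ or its finite covers, and any
equivariant multiplication. Suppose that the multiplication is non-zero, is
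associative or Lie, and has no proper non-zero $\g g$-invariant ideals.
We prove that the algebra is then one of the following:
\begin{enumerate}
\item a finite dimensional simple algebra;
\item the algebra of sections of an equivariant bundle of finite dimensional
simple algebras over a variety $Y$, with the pointwise product;
\item the Lie algebra of all vector fields on $Y$.
\end{enumerate}
Here $Y$ is $\HC$, the image of $\HC$ under the inversion, $\HC^{\times}$, or a
finite cyclic cover of $\HC^{\times}$.
The same result holds for the conformal algebra of $\BB C^n$, $n \ge 4$.

We deduce that {\em every invariant Lie bracket on $\Zh$, ${\cal W}$,
${\cal W}'$, or on matrices with entries in these spaces, is solvable, and
every invariant associative product is nilpotent}. Thus no intertwining
operator, known or unknown, turns these spaces into an analogue of a loop
algebra. More recently, Frenkel and Libine \cite{FL4} have suggested reducing
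the symmetry to $\g{sp}(4,\BB C)$ and basing the algebra on doubly regular
functions. We show that these functions do not form a simple algebra under the
smaller symmetry either. Our results do not concern the $A_{\infty}$ conjecture
of \cite{FL2}, nor algebras of infinite length that are merely generated by
such spaces.

The list above resembles several classical ones, but their hypotheses are not
available here. Cartan \cite{C}, Guillemin \cite{G1, G2} and Kirillov \cite{Ki}
start from a bracket that is continuous in a formal topology, or local.
Locality is also built into the Lie pseudoalgebras of Bakalov, D'Andrea and Kac
\cite{BDK}, whereas the products coming from \eqref{3form} are not local.
Mathieu's classification \cite{M} requires a $\BB Z$-grading with finite
dimensional pieces, and the homogeneous components of $\Zh$ are infinite
dimensional. Baumann's theorem on the absence of scalar Lie fields \cite{Ba}
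(see also \cite{BNRT}) assumes the Wightman axioms. For associative rings,
linear identities satisfied by derivations are the subject of Kharchenko's
theory \cite{Kh}, which is related in spirit but is not used here.

The main new step is to prove locality instead of assuming it. Consider the
Jacobi identity
\begin{equation}  \label{Jacobi}
[[x,y],uz] = [x,[y,uz]] - [y,[x,uz]], \qquad u \in U(\g g),
\end{equation}
to leading order in $u$, so that $u$ is replaced by its symbol at a nilpotent
element $\xi \in \g g$. The representations under consideration are so small
that each term on the right then depends only on finite jets of $x$ and $y$
along a parabolic subalgebra attached to $\xi$. This holds for any equivariant
bilinear map. On the left, $x$ and $y$ enter only through $[x,y]$, so
\eqref{Jacobi} becomes a locality property of the bracket itself.
Repeating the argument inside Levi subalgebras, we arrive at a non-zero linearly
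compact completion of the algebra. From there we follow the strategy of
\cite{BDK} and apply the theorems of Cartan and Guillemin.

The sections are arranged as follows.
Section \ref{Sect2} describes the class of modules and states the
classification (Theorem \ref{main-thm}).
In Section \ref{Sect3} we isolate the smallness property of these modules and
study symbols of trilinear operations (Proposition \ref{key-prop}).
Section \ref{Sect4} contains the locality theorem (Theorem \ref{local-thm}),
which we prove for an arbitrary semisimple Lie algebra.
The classification is completed in Section \ref{Sect5}.
Finally, in Section \ref{Sect6} we apply it to $\Zh$, ${\cal W}$, ${\cal W}'$
(Theorem \ref{W-thm}) and to the doubly regular functions
(Theorem \ref{sp4-thm}).

\section{Laurent Modules and Invariant Algebras}  \label{Sect2}

\subsection{Definitions}

Fix $n \ge 3$. For $Z=(z_1,\dots,z_n) \in \BB C^n$ let
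$$
N=N(Z)=\sum z_i^2, \qquad \partial_i = \frac{\partial}{\partial z_i}, \qquad
\deg = \sum z_i\partial_i, \qquad \square = \sum \partial_i^2.
$$
The conformal Lie algebra $\g g \simeq \g{so}(n+2,\BB C)$ is spanned by the
vector fields
$$
\partial_i, \qquad z_i\partial_j-z_j\partial_i, \qquad \deg, \qquad
2z_i\deg - N\partial_i.
$$
For $n=4$ we have $\BB C^4=\HC$ and $\g g = \g{sl}(2,\HC)$.
For $n=3$ we obtain the symmetric matrices in $\HC$ and
$\g g = \g{sp}(4,\BB C)$.

Let $m$ be any positive even integer and
$K = \Spin(n,\BB C) \times \BB C^{\times}$, where $t \in \BB C^{\times}$ acts on
$\BB C^n$ by multiplication by $t^{m/2}$. Its Lie algebra $\g k$ is a symmetric
subalgebra of $\g g$, so $K$ has finitely many orbits on the flag variety.
Let $\g p \subset \g g$ be the parabolic subalgebra of fields vanishing at
$Z_0=(1,0,\dots,0)$. Then $\g k + \g p = \g g$. The homogeneous space
$K/\Spin(n-1,\BB C)$ is an $m$-fold cover of $\{N \ne 0\}$ with coordinate ring
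$$
C_m = \BB C[z_1,\dots,z_n,N^{\pm 1/m}].
$$
We use this notation for odd $m$ as well. Thus, for $n=4$, $C_1$ is the module
$\Sh'$ of \cite{FL3}.

For a finite dimensional $\g p$-module $E$, let
$$
\hat\Gamma(E) = \Hom_{U(\g p)}(U(\g g),E)
$$
be the space of formal sections at $Z_0$ of the homogeneous bundle with fiber
$E$. Its largest $(\g g,K)$-submodule $\Gamma(E)$ is the space of algebraic
sections over $K/\Spin(n-1,\BB C)$. For example, $\Gamma(\BB C)=C_m$ and
$\Gamma(\g g/\g p) = \Der C_m$. If $V$ is a $(\g g,K)$-module, the $\g p$-maps
$V \to E$ correspond to the $\g g$-maps $V \to \Gamma(E)$.

An irreducible $E$ is given by an irreducible representation $\sigma$ of
$\g{so}(n)$ and the scalar $\Delta$ by which the Euler field centered at $Z_0$
acts. The suitably normalized Casimir element $\Omega$ of $\g g$ acts on
$\hat\Gamma(E)$ by
\begin{equation}  \label{Casimir}
\Delta(\Delta-n) + c(\sigma).
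\end{equation}
Here $c(\sigma)$ is the Casimir eigenvalue of $\sigma$. It is zero for the
trivial representation, positive otherwise, and equals $n-1$ for $\BB C^n$.
For any $E$, the module $\Gamma(E)$ has finite $K$-multiplicities and the
center of $U(\g g)$ acts on it through a finite dimensional algebra.
Hence it has finite length.

\begin{df}
A {\em Laurent module} is a $(\g g,K)$-module of finite length (for some $m$)
each of whose irreducible components occurs in some $\Gamma(E)$.

An {\em invariant algebra} is a $\g g$-module $A$ with an associative (not
necessarily unital) or Lie multiplication for which $\g g$ acts by derivations.
It is {\em $\g g$-simple} if the multiplication is non-zero and the only
$\g g$-invariant ideals are $0$ and $A$.
\end{df}

Evaluation at $Z_0$ embeds $\Zh$, ${\cal W}$ and ${\cal W}'$ into $\Gamma(E)$,
where $(\Delta,\sigma)$ is $(2,\BB C)$, $(3,\BB C^4)$ and $(1,\BB C^4)$
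respectively. So these spaces are Laurent modules. The same applies to the
harmonic, biharmonic, regular, doubly regular and quasi regular functions.

If $V_0$ is a finite dimensional subspace of a Laurent module and $U_j(\g g)$ is
the standard filtration of $U(\g g)$, then
\begin{equation}  \label{growth}
\dim U_j(\g g) V_0 = O(j^n).
\end{equation}
Indeed, $U_j(\g g)V_0$ lies in the sum of the $K$-types with highest weights of
size $O(j)$. In $\Gamma(E)$ these involve $O(j)$ degrees of homogeneity, and in
each degree $O(j^{n-1})$ independent sections over the $(n-1)$-sphere.

\subsection{Algebras of Scalar Valued Functions}

The inversion $\iota: Z \mapsto Z/N(Z)$ acts on $C_m$ and normalizes $\g g$. Set
$$
C^+ = \BB C[z_1,\dots,z_n], \qquad C^- = \iota(C^+).
$$
Let ${\cal H}_l$ be the space of harmonic polynomials of degree $l$. Then $C_m$
is the direct sum of the pairwise inequivalent $K$-types $N^k{\cal H}_l$,
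$k \in \frac1m \BB Z$, $l \ge 0$.

\begin{lem}  \label{scalar-lem}
\begin{enumerate}
\item
If a $\g g$-submodule of $C_m$ is stable under multiplication by $N$ and
contains $N^k{\cal H}_l$, then it contains $N^{k+j}$ for all large integers $j$.
\item
The $\g g$-invariant unital subalgebras of $C_m$ are $\BB C$, $C^+$, $C^-$ and
the $C_{m'}$ with $m'$ dividing $m$.
\end{enumerate}
\end{lem}

\begin{proof}
For $h \in {\cal H}_l$ we have
$$
\partial_i(N^kh) \equiv \frac{2k+2l+n-2}{2l+n-2} N^k\partial_ih
\pmod{N^{k-1}{\cal H}_{l+1}}.
$$
So once $k>0$ we can lower $l$ to zero. This proves the first part.

Let $C \ne \BB C$ be an invariant unital subalgebra. Differentiating if
necessary, we find in $C$ a $K$-type $N^k{\cal H}_l$ of degree $a=2k+l \ne 0$.
The sum of squares of an orthonormal basis shows that $N^a \in C$.
Applying $\iota$, we may assume $a>0$. Note that
\begin{equation}  \label{boxN}
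\square N^a = 2a(2a+n-2)N^{a-1}.
\end{equation}
If $C$ has no elements of negative degree, then each element is killed by all
derivatives of high order, so $C \subset C^+$. By \eqref{boxN}, $C$ contains $N$
and hence $z_i=\frac12\partial_iN$. Thus $C=C^+$.

Otherwise $C$ contains a negative power of $N$ too, and the exponents of the
powers of $N$ in $C$ form a group. Since
$\sum_i \bigl( (2z_i\deg - N\partial_i)N^a \bigr)^2 = 4a^2N^{2a+1}$,
this group contains $1$ and equals $\frac1{m'}\BB Z$ for some $m'$.
Then $C \supset C_{m'}$, and the first part gives equality.
\end{proof}

Let $C$ be one of $C^{\pm}$, $C_{m'}$. Its spectrum is smooth and connected,
and $\g g$ spans every tangent space. So $C$ has no proper non-zero invariant
ideals. Consequently, a finitely generated $C$-module with a compatible action
of $\g g$ is projective, since its Fitting ideals are invariant.

\subsection{Statement of the Classification}

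\begin{df}
A {\em current algebra} over $C$ is an invariant algebra $A$ that is a
$(\g g,K)$-module and a finitely generated projective $C$-module, subject to
the following conditions. The multiplication is $C$-bilinear, all fibers are
isomorphic to one finite dimensional simple algebra, and
$$
X(fa)=X(f)a+f\,Xa, \qquad X \in \g g,\: f \in C,\: a \in A.
$$
\end{df}

\begin{thm}  \label{main-thm}
Let $n \ge 4$. The $\g g$-simple invariant algebras that are Laurent modules
are precisely:
\begin{enumerate}
\item the finite dimensional simple algebras, with any action of $\g g$ by
derivations;
\item the current algebras over $C^+$, $C^-$ or $C_m$, $m \ge 1$;
\item the Lie algebras $\Der C^+$, $\Der C^-$ and $\Der C_m$, $m \ge 1$.
\end{enumerate}
For $n=3$, every such algebra either belongs to this list or contains each
irreducible representation of $\Spin(3,\BB C)$ with finite multiplicity.
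\end{thm}

It is easy to see that the listed algebras have the required properties.
Evaluation at a point over $Z_0$ embeds each of them into some $\Gamma(E)$.
The algebras $\Der C$ are simple \cite{J}. If $I \ne 0$ is an invariant ideal of
a current algebra $A$, then $CI$ is a subbundle of ideals, so $CI=A$ and
$I \supset A \cdot I = A \cdot CI = A$.
The converse occupies the next three sections.

\section{Thin Modules}  \label{Sect3}

\subsection{Definitions and Basic Properties}

Let $\g s$ be a complex semisimple Lie algebra and $U=U(\g s)$.
We identify $R = \gr U = S(\g s)$ with the polynomial functions on $\g s$ using
a non-degenerate invariant form $\langle\:,\:\rangle$. Let $J \subset R$ be the
space of cubic polynomials spanned by the matrix entries of
$(\ad \xi)^3$, $\xi \in \g s$. Its zero set is a finite union of nilpotent orbits.

\begin{df}
A {\em cubic filtration} of a $U$-bimodule $D$ is an exhaustive increasing
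filtration by finite dimensional $\ad \g s$-invariant subspaces $F_j$, zero for
$j \ll 0$, such that $\g s F_j \subset F_{j+1}$ and the $R$-module $\gr D$ is
finitely generated and annihilated by $J$.

A bimodule is {\em thin} if it has a finite chain of subbimodules whose
successive quotients admit cubic filtrations. An $\g s$-module $V$ is
{\em thin} if the bimodule $U/\Ann V$ is thin.
\end{df}

The left and right actions of $R$ on $\gr D$ coincide, because the $F_j$ are
$\ad$-invariant. If $V$ is thin, the zero set of $\gr \Ann V$ lies in that of
$J$. In particular, the center of $U$ acts on $V$ through a finite dimensional
algebra.

\begin{lem}  \label{closure-lem}
The class of thin modules is closed under subquotients, extensions and tensor
products with finite dimensional modules.
\end{lem}

\begin{proof}
A cubic filtration of $D$ induces one on each subquotient. For finite
dimensional modules $F$, $F'$ it also gives the cubic filtration
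$F \otimes F_j \otimes F'^*$ of $F \otimes D \otimes F'^*$, where $\g s$ acts
on the left on the first two factors and on the right on the last two.
This settles subquotients, and also tensor products, since
$U/\Ann(F \otimes V)$ embeds into $\End F \otimes U/\Ann V$.
An extension of modules with annihilators $I'$ and $I''$ is killed by $I'I''$.
The bimodule $I'/I'I''$ is a quotient of $F \otimes U/I''$, where $F$ is a finite
dimensional $\ad$-invariant space of generators of $I'$. So $U/I'I''$ is thin.
\end{proof}

\begin{lem}  \label{Laurent-thin-lem}
Laurent modules are thin.
\end{lem}

\begin{proof}
It is enough to treat $\hat\Gamma(E)$. Filter $D=U(\g g)/\Ann \hat\Gamma(E)$ by
the order of differential operators. The principal symbol embeds $\gr D$ into
the $\g g$-finite part of
$$
\bigoplus_{j \ge 0} \hat\Gamma \bigl( S^j(\g g/\g p) \otimes E' \bigr),
\qquad E'=\End E.
$$
Let $\tilde G \supset P$ be the simply connected group of $\g g$ and the subgroup
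with Lie algebra $\g p$. The algebra $S(\g g)$ acts on this sum through the
moment map $T^*(\tilde G/P) \to \g g$. The image of this map consists of
conjugates of elements of $\g p^{\perp}$. They satisfy $(\ad\xi)^3=0$, because
$\g p^{\perp}$ is the top piece of a three-term grading of $\g g$.
So $J$ annihilates $\gr D$.

It remains to see that the $\g g$-finite part is finitely generated over
$S(\g g)$ for every finite dimensional $\g p$-module $E'$. By left exactness we
may assume that $E'$ is irreducible. If $E'$ does not integrate to $P$, the
$\g g$-finite part is zero. If it does, we get the sections of a vector bundle on
$T^*(\tilde G/P)$, and these are finitely generated because the moment map is
proper.
\end{proof}

For a Lie algebra $\g u$ we write $\g u^k \subset U(\g u)$ for the span of all
products of $k$ elements of $\g u$.

\begin{lem}  \label{Levi-lem}
Let $V$ be a thin module over a semisimple Lie algebra $\g g$. Let
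$\g q = \g l \oplus \g u$ be a Levi decomposition of a parabolic subalgebra
and $\g s = [\g l,\g l]$. Then each $V/\g u^kV$ is a thin $\g s$-module.
\end{lem}

\begin{proof}
Since $\g u^jV/\g u^{j+1}V$ is a quotient of
$\g u^{\otimes j} \otimes V/\g uV$, we may assume $k=1$.
Let $\g z$ be the center of $\g l$. Consider the right exact functor
$D \mapsto D' = (D/\g uD)^{\ad \g z}$ from $\ad$-finite $U(\g g)$-bimodules to
$U(\g l)$-bimodules.

If $D$ has a cubic filtration, then, for the induced filtration, $\gr D'$ is a
quotient of $(\gr D/\g u \gr D)^{\g z}$. The latter is finitely generated over
$(S(\g g)/\g uS(\g g))^{\g z} = S(\g l)$. It is annihilated by the restrictions
to $\g l$ of all entries of $(\ad_{\g g}\xi)^3$, since the entries of non-zero
$\g z$-weight restrict to zero. These restrictions include the space $J$ of
$\g s$, and their common zeros are nilpotent, hence lie in $\g s$.
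So $\g z$ acts nilpotently on $\gr D'$, and the filtration of $D'$ is cubic for
$\g s$. Thus the functor preserves thinness.
For $D=U(\g g)/\Ann V$, the bimodule $D'$ is a quotient of $U(\g l)$ through
which $U(\g l)$ acts on $V/\g uV$.
\end{proof}

\subsection{Symbols of Trilinear Operations}

Fix $\xi \in \g s$ with $\xi \ne 0$ and $(\ad\xi)^3=0$. Include it in an
$\g{sl}(2)$-triple $(\xi,h,f)$ and let $\g s = \bigoplus_{i=-2}^2 \g s(i)$ be the
grading by $\ad h$. The nilradical
$$
\g u_{\xi} = \g s(1) \oplus \g s(2)
$$
of the Jacobson-Morozov parabolic subalgebra depends only on $\xi$.
For $P \in R$ and a basis $X_{\alpha}$ of $\g s$, write
$dP(\xi) = \sum_{\alpha} (\partial_{\alpha}P)(\xi) X_{\alpha} \in \g s$, where
$\partial_{\alpha} = \partial/\partial X_{\alpha}$.

\begin{lem}  \label{conormal-lem}
The space $\{ dP(\xi) ;\: P \in J \}$ contains $\g u_{\xi}$.
\end{lem}

\begin{proof}
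Its orthogonal complement is the graded space of those $\eta \in \g s$ for which
$$
(\ad\xi)^2 \ad\eta + \ad\xi \ad\eta \ad\xi + \ad\eta (\ad\xi)^2 = 0.
$$
Let $\eta \in \g s(-j)$ with $j>0$. Then $[\eta,f]=0$, and the left hand side
applied to $f$ equals $(j+2)[\xi,\eta]$. This vanishes only for $\eta=0$.
So the complement lies in $\bigoplus_{i \ge 0} \g s(i) = \g u_{\xi}^{\perp}$.
\end{proof}

Trilinear maps on $\g s$-modules form a right module over
$\BB U = U \otimes U \otimes U$. We write $u^{(i)}$ for $u \in U$ placed in the
$i$-th factor. We filter $\BB U$ by the degree in the {\em third factor only}:
$$
\BB U_j = U \otimes U \otimes U_j, \qquad \gr \BB U = U \otimes U \otimes R.
$$
The algebra $\gr \BB U$ is Noetherian and $R$ is central in it. Let ${\cal N}$ be
a finitely generated right $\BB U$-module. As usual, an exhaustive filtration of
${\cal N}$ that is bounded below is called good if $\gr {\cal N}$ is finitely
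generated. Let $\g m_{\xi} \subset R$ be the maximal ideal of $\xi$ and
$$
{\cal N}_{\xi} = \gr {\cal N} / (\gr {\cal N}) \g m_{\xi}.
$$

\begin{df}
The module ${\cal N}$ is {\em $\xi$-local} if $\g u_{\xi}^{(1)}$ and
$\g u_{\xi}^{(2)}$ act locally nilpotently on ${\cal N}_{\xi}$.
\end{df}

\begin{lem}  \label{Serre-lem}
This property does not depend on the good filtration. It passes to submodules,
quotients and extensions.
\end{lem}

\begin{proof}
Consider the finitely generated $\gr \BB U$-modules $M$ for which both copies of
$\g u_{\xi}$ act locally nilpotently on $M/M\g m_{\xi}$. They then act locally
nilpotently on every $M/M\g m_{\xi}^k$. This class is closed under quotients and
extensions. It is closed under submodules $M' \subset M$ because
$M' \cap M\g m_{\xi}^k \subset M'\g m_{\xi}$ for large $k$, by the Artin-Rees
lemma for an ideal generated by central elements.

Any two good filtrations are joined by a finite chain in which neighbors
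$F$, $F'$ satisfy $F_j \subset F'_j \subset F_{j+1}$. The graded modules of such
neighbors are extensions of the same two modules $\bigoplus F'_j/F_j$ and
$\bigoplus F_{j+1}/F'_j$. This gives the first assertion. The second follows
by using induced filtrations.
\end{proof}

For $U$-bimodules $D_0$, $D_1$, $D_2$ we make $D_0 \otimes D_1 \otimes D_2$ into
a right $\BB U$-module by
\begin{equation}  \label{action}
\begin{split}
(a \otimes b \otimes c)X^{(1)} &= aX \otimes b \otimes c - a \otimes Xb \otimes c, \\
(a \otimes b \otimes c)X^{(2)} &= a \otimes bX \otimes c - a \otimes b \otimes Xc, \\
(a \otimes b \otimes c)X^{(3)} &= a \otimes b \otimes cX, \qquad X \in \g s.
\end{split}
\end{equation}
These are the rules obeyed by the operations $(x,y,z) \mapsto a[x,b[y,cz]]$,
$a,b,c \in U$, for any equivariant bilinear map $[\:,\:]$.

\begin{prop}  \label{key-prop}
If $D_0$, $D_1$, $D_2$ are thin, then ${\cal N}=D_0 \otimes D_1 \otimes D_2$ is
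finitely generated and $\xi$-local.
\end{prop}

\begin{proof}
By Lemma \ref{Serre-lem} we may assume that each $D_i$ has a cubic filtration.
Let $G_j$ be the tensor product filtration of ${\cal N}$, and set
$$
{\cal N}_j = G_j \cdot (U \otimes U \otimes 1).
$$
This makes ${\cal N}$ a filtered $\BB U$-module. Let
$\Psi \subset \gr {\cal N}$ be the sum of the images of the $G_j$ in
${\cal N}_j/{\cal N}_{j-1}$. It generates $\gr {\cal N}$ over $U \otimes U$.
By the first two lines of \eqref{action}, $\Psi$ is a quotient of
$\gr D_0 \otimes_R \gr D_1 \otimes_R \gr D_2$, so it is finitely generated over
$R$. Therefore the filtration is good, and the image $\Phi$ of $\Psi$ in
${\cal N}_{\xi}$ is a finite dimensional space of generators.

Write $\tilde P \in U$ for the symmetrization of $P \in R$. For $P \in J$, the
coproduct of $\tilde P$ is congruent to
$1 \otimes \tilde P + \sum X_{\alpha} \otimes \widetilde{\partial_{\alpha}P}$
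modulo $U \otimes U_1$. Let $a$, $b$, $c$ have filtration degrees adding up to
$j$. Iterating the first line of \eqref{action} gives
$$
\sum_{\alpha} \bigl( a \otimes \widetilde{\partial_{\alpha}P}\, b \otimes c \bigr)
X_{\alpha}^{(1)} \equiv
a\tilde P \otimes b \otimes c - a \otimes \tilde Pb \otimes c
\pmod{{\cal N}_{j+1}}.
$$
Since the filtrations are cubic, the right hand side lies in $G_{j+2}$.
Passing to ${\cal N}_{j+2}/{\cal N}_{j+1}$ and then to ${\cal N}_{\xi}$, we obtain
$\Phi \cdot dP(\xi)^{(1)} \subset \Phi$. The second line of \eqref{action} gives
$\Phi \cdot dP(\xi)^{(2)} \subset \Phi$ in the same way.
By Lemma \ref{conormal-lem}, both copies of $\g u_{\xi}$ preserve $\Phi$.

Let $h$ act on ${\cal N}$ by the adjoint action on all three factors. Assign
weight $i+2j$ to the $i$-eigenspace of $h$ in ${\cal N}_j/{\cal N}_{j-1}$.
Then $\g s(i) \subset R$ has weight $i+2$. It vanishes at $\xi$ unless $i=-2$,
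so the ideal $\g m_{\xi}$ is homogeneous. Hence ${\cal N}_{\xi}$ and $\Phi$ are
graded by weight. Both copies of $\g u_{\xi}$ raise the weight, so they act
nilpotently on $\Phi$. Since $\ad \g u_{\xi}$ is locally nilpotent on $U$, they
act locally nilpotently on ${\cal N}_{\xi} = \Phi \cdot (U \otimes U)$.
\end{proof}

\section{The Jacobi Identity Implies Locality}  \label{Sect4}

\subsection{The Locality Theorem}

In this section $\g g$ is any complex semisimple Lie algebra. Let $K$ be a
connected algebraic group mapping with finite kernel to the adjoint group of
$\g g$ and having finitely many orbits on the flag variety. Fix a Borel
subalgebra $\g b$ with $\g k + \g b = \g g$, and let $\g n$ be its nilradical.

\begin{thm}  \label{local-thm}
Let $L \ne 0$ be a finitely generated thin $(\g g,K)$-module with an invariant
Lie bracket such that $[L,L]=L$. Then, for all large $k$, the subspace
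$[\g n^kL,L]$ is proper and has finite codimension in $L$.
\end{thm}

To explain the name, take $L \subset \Gamma(E)$ and $\g b \subset \g p$.
Each jet at $Z_0$ vanishes on $\g n^kL$ for large $k$. So if the bracket is a
bidifferential operator, evaluation at $Z_0$ vanishes on $[\g n^kL,L]$.
The theorem provides a substitute for this evaluation for an arbitrary bracket.

For a parabolic subalgebra $\g q = \g l \oplus \g u$ and $k \ge 1$, introduce
the $\g q$-modules
$$
L_k = [\g u^kL,L], \qquad T_k = T_k(\g u) = L/L_k.
$$

\begin{lem}  \label{continuity-lem}
We have $\g u^{2k}L \subset L_k$ and $[L_{5k},L] \subset L_k$.
Thus the bracket induces a surjection $T_{5k} \otimes T_{5k} \to T_k$.
\end{lem}

\begin{proof}
The first inclusion follows from $L=[L,L]$ and the Leibniz rule.
Let $x \in \g u^kL$. Modulo $L_k$ we have $[[x,y],z] \equiv [[x,z],y]$, so this
expression vanishes if $y$ or $z$ lies in $\g u^kL$. We obtain a
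$\g u$-equivariant map
$$
\g u^kL \to \Hom \bigl( L/\g u^kL \otimes L/\g u^kL, \: T_k \bigr).
$$
The target is annihilated by $\g u^{4k}$, so the map vanishes on $\g u^{5k}L$.
\end{proof}

Since $\g k + \g b = \g g$, the module $L$ is finitely generated over $U(\g b)$.
So for $\g q \supset \g b$, each $T_k$ is finitely generated over $U(\g l)$.
By Lemma \ref{Levi-lem} it is thin over $[\g l,\g l]$.
For $\g q = \g b$, the Cartan subalgebra acts on $L/\g nL$ through a finite
dimensional algebra, by the Harish-Chandra homomorphism. Therefore
$L/\g n^kL$ and $T_k(\g n)$ are finite dimensional. What we have to prove is
that some $T_k(\g n)$ is non-zero.

\subsection{Moving to the Open Orbit}

Let ${\cal P}$ be a conjugacy class of parabolic subalgebras, with structure
sheaf ${\cal O}$. Let $\underline{\g u} \subset {\cal O} \otimes \g g$ be the
bundle of nilradicals. It acts ${\cal O}$-linearly on the sheaf of Lie algebras
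${\cal L} = {\cal O} \otimes L$, and we set
$$
{\cal T}_k = {\cal L} / [\underline{\g u}^k {\cal L}, {\cal L}].
$$
These are $K$-equivariant quasi-coherent sheaves with fibers $T_k(\g u)$.
The diagonal action of $\g g$ on ${\cal L}$ descends to them.
The proof of Lemma \ref{continuity-lem} applies without change and gives
surjections ${\cal T}_{5k} \otimes_{\cal O} {\cal T}_{5k} \to {\cal T}_k$.

\begin{prop}  \label{open-prop}
If some ${\cal T}_k$ is non-zero, then some $T_j(\g u)$ is non-zero, where $\g u$
is the nilradical of the member of ${\cal P}$ containing $\g b$.
\end{prop}

\begin{proof}
If the images of generators of $L$ vanish on an open set, then so does
${\cal T}_k$. Hence the support of ${\cal T}_k$ is closed. It is $K$-invariant and
$K$ has finitely many orbits, so the union $Y$ of the supports of all
${\cal T}_k$ is closed. It is non-empty, and we claim that $Y={\cal P}$.

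Otherwise, localize at the generic point of an irreducible component of $Y$.
Take $f \in \g m \setminus \g m^2$, where $\g m$ is the maximal ideal of the local
ring. Then $f$ acts locally nilpotently on the stalk of every ${\cal T}_k$.
Since $\g g$ spans the tangent sheaf, $X(f)$ is invertible for some $X \in \g g$,
and $\delta = X(f)^{-1}X$ satisfies $[\delta,f]=1$. If $f^jv=0$, then
$f^{j-1}(jv+f\delta v)=0$. By induction on $j$, $f$ acts surjectively on each
stalk. The tensor product of an $f$-divisible module and an $f$-torsion module
is zero. So the stalks of ${\cal T}_{5k} \otimes {\cal T}_{5k}$, and hence of
${\cal T}_k$, vanish for all $k$. This contradicts the definition of $Y$.

Thus some ${\cal T}_j$ is non-zero on the open $K$-orbit. Being $K$-equivariant,
it has a non-zero fiber at each point of this orbit. The parabolic containing
$\g b$ is such a point.
\end{proof}

\subsection{Passing to a Smaller Parabolic Subalgebra}

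\begin{prop}  \label{descent-prop}
Let $\g q = \g l \oplus \g u \supsetneq \g b$ and suppose that some $T_k(\g u)$
is non-zero. Then one of the sheaves ${\cal T}_j$ is non-zero on the conjugacy
class of some parabolic subalgebra $\g q' \subsetneq \g q$.
\end{prop}

\begin{proof}
We use the notations of Section \ref{Sect3} for $\g s=[\g l,\g l]$, and fix a
simple ideal $\g s' \subset \g s$. If $\g v \ne 0$ is the nilradical of a
parabolic subalgebra of $\g s$, then $\g u' = \g v \oplus \g u$ is the nilradical
of a parabolic $\g q' \subsetneq \g q$. Comparing weights in a
Poincar\'e-Birkhoff-Witt basis shows that, for every $i$ and all large $j$,
\begin{equation}  \label{PBW}
(\g u')^j \subset \g v^i U(\g u') + \g u^i U(\g u').
\end{equation}

Suppose first that every $T_k$ is annihilated by an ideal of finite codimension
in $U(\g s')$. Let $\g v$ be the nilradical of a Borel subalgebra of $\g s'$, and
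choose $k$ with $T_k \ne 0$. By \eqref{PBW}, $(\g u')^jL \subset L_{5k}$ for large
$j$. Hence $[(\g u')^jL,L] \subset L_k$ and $T_j(\g u') \ne 0$, as required.

From now on we fix $k$ such that no ideal of finite codimension in $U(\g s')$
annihilates $T_k$. Let $B_j \subset \Hom(L,T_k)$ be the span of the maps
$$
z \mapsto [x,uz], \qquad x \in L,\: u \in U_j,
$$
and let $B=\bigcup B_j$. As an $\g l$-module, $B_j$ is a quotient of
$T_{5k} \otimes U_j$. Since $X[x,uz]=[Xx,uz]+[x,Xuz]$, the space $B$ is a
$U$-bimodule under composition.

\smallskip\noindent
{\em Step 1: $B \ne B_j$ for every $j$.}
Otherwise $B$ is a thin $\g s$-module, so it is annihilated by a polynomial of
some degree $r \ge 1$ in the Casimir element of $\g s'$. Regard $B$ as a module
over $U(\g s') \otimes U(\g s')$. Its annihilator is a two-sided ideal containing
this polynomial in the diagonal Casimir element $\omega$.
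Let $e$ be a highest root vector of $\g s'$. Since $[e,[e,X]]$ is a fixed non-zero
multiple of $\langle e,X \rangle e$, we have
$$
\ad(e \otimes 1)^2 \omega = c \cdot e \otimes e, \quad c \ne 0, \qquad
\ad(e \otimes 1)^3 \omega = 0.
$$
Applying $\ad(e \otimes 1)^{2r}$, we see that the annihilator contains
$e^r \otimes e^r$. It therefore contains $I \otimes I$, where $I$ is the
two-sided ideal generated by $e^r$. This ideal has finite codimension, because
the conjugates of $e$ span $\g s'$.

So $I$ annihilates the image of $[L,IL]$ in $T_k$. The quotient of $T_k$ by this
image is a quotient of $L/IL \otimes L/IL$, hence is annihilated by an ideal $I'$
of finite codimension. Then $II'$ has finite codimension and annihilates $T_k$,
contrary to the choice of $k$.

\smallskip\noindent
{\em Step 2: a non-zero symbol map.}
Composition on the right makes $\gr B$ a graded $R$-module. It is generated by
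$B_0$, carries a compatible action of $\g l$, and by Step 1 is non-zero in every
degree $j \ge 0$. Its annihilator in $R$ is $\ad$-invariant and contains
$\gr \Ann T_{5k}$. So the zero set $Y'$ of this annihilator is a finite union of
orbits with $(\ad\xi)^3=0$, and $Y' \ne \{0\}$. Let $Y \ne \{0\}$ be an orbit that
is open in $Y'$.

We claim that the pullback ${\cal B}$ of $\gr B$ to $Y$ is non-zero.
A fixed power of the ideal of $Y'$ annihilates $\gr B$. So if ${\cal B}=0$, every
element of $\gr B$ is killed by some power of the ideal of $Y' \setminus Y$.
The elements killed by a given power form a submodule over both $R$ and $\g l$,
and $B_0$ is finitely generated over $U(\g l)$. Hence one power kills all of
$\gr B$, which contradicts the definition of $Y'$. We obtain a surjection
$$
\beta: {\cal O}_Y \otimes L \to {\cal B} \ne 0,
$$
which sends $x \in L$ to the class of $z \mapsto [x,z]$. It vanishes on $L_{5k}$.

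\smallskip\noindent
{\em Step 3: the Jacobi identity.}
Let $D=U/\Ann T_{25k}$, which is a thin bimodule. By Lemma \ref{continuity-lem},
the rule
$$
a \otimes b \otimes c \quad \mapsto \quad
\bigl( x \otimes y \otimes z \mapsto a[x,b[y,cz]] \bigr)
$$
defines a homomorphism of $\BB U$-modules
$D \otimes D \otimes D \to \Hom(L^{\otimes 3},T_k)$. By Proposition \ref{key-prop}
and Lemma \ref{Serre-lem}, the operation $[x,[y,z]]$ generates a $\xi$-local
module for each $\xi \in Y$. The definition of $\xi$-locality is symmetric in the
first two factors, so the same holds for $[y,[x,z]]$. By the Jacobi identity and
Lemma \ref{Serre-lem}, the module ${\cal N} = s\BB U$ generated by
$$
s(x,y,z) = [[x,y],z]
$$
is $\xi$-local as well.

Give ${\cal N}$ the good filtration $s\BB U_j$, and let $\bar s$ be the class of
$s$ in degree zero. For a given $\xi \in Y$ there is an $i$ such that
$(\g u_{\xi}^i)^{(1)}$ annihilates $\bar s$ in ${\cal N}_{\xi}$. Since $s$ is
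equivariant, the adjoint group of $\g s$ acts algebraically on $\gr{\cal N}$ and
fixes $\bar s$. So one $i$ works for all $\xi \in Y$. Moreover, the pullback of
$\gr {\cal N}$ to $Y$ is a union of homogeneous vector bundles, so a section that
vanishes in each fiber is zero. Hence $\bar s$ is annihilated in this pullback
by $(\underline{\g v}^i)^{(1)}$, where $\underline{\g v}$ is the bundle on $Y$
with fibers $\g u_{\xi}$.

For $x,y \in L$, the map $\phi \mapsto \phi(x,y,\cdot\,)$ sends $s\BB U_j$ into
$B_j$. It induces an $R$-linear map $\gr{\cal N} \to \gr B$, which over $Y$ takes
$\bar s\, u^{(1)}$ to $\beta([ux,y])$. Therefore $\beta$ vanishes on
$[\underline{\g v}^i({\cal O}_Y \otimes L), {\cal O}_Y \otimes L]$.
It also vanishes on $L_{5k}$. By \eqref{PBW}, for large $j$ it factors through
the pullback of ${\cal T}_j$ under the morphism sending $\xi \in Y$ to the
parabolic subalgebra with nilradical $\g u_{\xi} \oplus \g u$.
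Since $\beta \ne 0$, we have ${\cal T}_j \ne 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local-thm}]
For $\g q = \g g$ we have $T_k=L \ne 0$. Applying Propositions
\ref{descent-prop} and \ref{open-prop} alternately, we lower the dimension of
$\g q \supset \g b$ until $\g q = \g b$.
\end{proof}

\section{Proof of the Classification}  \label{Sect5}

We return to the conformal algebra $\g g$ and choose $\g b \subset \g p$ with
$\g k + \g b = \g g$. Throughout this section $A$ is a $\g g$-simple invariant
algebra that is a Laurent module. In particular, $A \cdot A = A$.

\subsection{A Simple Quotient of the Completion}

In the Lie case let $A_k=[\g n^kA,A]$. In the associative case let $A_k$ be the
ideal generated by $\g n^kA$. In both cases $A_k$ is $\g b$-invariant and has
finite codimension.

\begin{lem}
We have $A_k \ne A$ for large $k$.
\end{lem}

\begin{proof}
In the Lie case this follows from Lemma \ref{Laurent-thin-lem} and
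Theorem \ref{local-thm}. In the associative case, let $L$ be the Lie subalgebra
of $\Mat_3(A)$ generated by the off-diagonal elements $aE_{ij}$. It is perfect,
so $L_k = [\g n^kL,L] \ne L$ for some $k$. Put $p=5k$ and
$A' = (\g n^pA)A + A(\g n^pA)$. If $A'=A$, then $L_p$ contains all the generators
$aE_{ij}$, and $L=[L,L] \subset L_k$ by Lemma \ref{continuity-lem}.
So $A' \ne A$. We have $\g n^{2p}A \subset A'$, and the $\g n$-equivariant map
$$
A \to \Hom \bigl( A/\g n^pA \otimes A/\g n^pA, \: A/A' \bigr), \qquad
x \mapsto (a \otimes b \mapsto axb),
$$
vanishes on $\g n^{4p}A$. Hence $A_{4p} \subset A'$.
\end{proof}

Thus $\hat A = \varprojlim A/A_k$ is a non-zero linearly compact algebra; in the
Lie case the bracket is continuous by Lemma \ref{continuity-lem}.
Since $\g g \g n^j \subset \g n^kU(\g g)$ for $j \gg k$, the algebra $\g g$ acts
on $\hat A$ by continuous derivations. The elements of $\g b$ preserve each $A_k$,
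so they exponentiate to automorphisms of $\hat A$.

We use two classical results on complex linearly compact Lie algebras.
\begin{itemize}
\item
(Guillemin \cite{G1}.) If such an algebra has an open subalgebra containing no
non-zero ideal, then it has a finite chain of closed ideals
$I_0 \supset I_1 \supset \dots \supset 0$, starting with the whole algebra, with
the following property. For each $i$, either $I_i/I_{i+1}$ is abelian or no closed
ideal lies strictly between $I_i$ and $I_{i+1}$.
\item
(Cartan \cite{C}; see \cite{G2} and Section 6 of \cite{BDK}.) An infinite
dimensional simple algebra $\Sigma$ is the algebra $W_{\nu}$ of formal vector
fields in $\nu$ variables, or its subalgebra preserving a volume form, a
symplectic form or a contact structure. The continuous derivations of $\Sigma$
form a subalgebra of $W_{\nu}$ in which $\Sigma$ is an ideal of codimension at
most one.
\end{itemize}

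\begin{lem}
There is a $\g b$-invariant closed ideal $\g m \subset \hat A$ such that
$\Sigma = \hat A/\g m$ is simple.
\end{lem}

\begin{proof}
Fix $k$ with $A_k \ne A$. Let $A''$ be the quotient of $\hat A$ by the largest
ideal contained in the closure of $A_k$. It is enough to show that the set of
closed ideals of $A''$ with simple quotient is finite and non-empty. Indeed, each
of them is then fixed by the divisible groups $\exp(\BB CX)$, $X \in \g b$.
In the associative case this is clear, since $A''$ is finite dimensional and not
nilpotent.

In the Lie case, the closure of $A_k$ gives an open subspace $V \subset A''$
containing no non-zero ideal. It contains the open subalgebra
$\{x \in V;\: [x,V] \subset V\}$, so Guillemin's theorem applies. The top quotient
of the chain is not abelian, because $A$ is perfect, so it is simple.
For any closed ideal $\g m$ with simple quotient, take the last $i$ with
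$I_i \not\subset \g m$. Then $I_i/I_{i+1} \simeq A''/\g m$, and $\g m$ is the
centralizer of $I_i/I_{i+1}$. So there are finitely many such ideals.
\end{proof}

\subsection{A Dimension Count}

Let $\pi: \hat A \to \Sigma$ be the projection, $\g q \supset \g b$ the stabilizer
of $\g m$ in $\g g$, and $r=\dim \g g/\g q$. If $\Sigma$ is finite dimensional,
put $\nu=0$, $\g p'=\g q$ and $\Sigma_j=0$ for $j \ge 1$.
Otherwise $\Sigma \subset W_{\nu}$, and $\g q$ acts on $\Sigma$ through a
homomorphism $\g q \to W_{\nu}$. In this case let $\Sigma_j$ consist of the fields
vanishing to order $j$ at the origin, and let $\g p' \subset \g q$ consist of the
elements whose fields vanish at the origin. In both cases $\Sigma_j=\Sigma$ for
$j \le 0$.

We have $\g p' \supset \g b$. Indeed, $X \in \g b$ preserves arbitrarily small open
subspaces of $\Sigma$, in particular one inside $\Sigma_1$. If $X$ did not vanish
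at the origin, all fields in this subspace would vanish along the integral curve
of $X$. But in each of the four series the restrictions of the fields to a smooth
formal curve form an infinite dimensional space.

\begin{prop}  \label{dim-prop}
We have $\dim \g g/\g p' \le \nu+r \le n$. If $A$ is finite dimensional, then
$\nu=r=0$.
\end{prop}

\begin{proof}
The first inequality is clear. For the second we use the Taylor expansion of
Guillemin and Blattner \cite{G1, Bl}:
$$
\Theta: \hat A \to \Hom_{U(\g q)}(U(\g g),\Sigma), \qquad \Theta(a)(u)=\pi(ua).
$$
Let $X_1,\dots,X_r$ be a basis of a complement to $\g q$. It identifies the target
with $\Sigma[[t_1,\dots,t_r]]$ and $\Theta$ with the homomorphism of algebras
$a \mapsto \sum_{\alpha} \pi(X^{\alpha}a) t^{\alpha}/\alpha!$.

We claim that $\Theta$ is onto. The tuples $(\pi(X_1a),\dots,\pi(X_ra))$ with
$a \in \g m$ form a closed subspace of $\Sigma^r$ stable under multiplication by
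$\Sigma$. The continuous dual of $\Sigma$ is irreducible and of at most countable
dimension, so Schur's lemma applies. If this subspace were proper, some non-zero
combination $X$ of the $X_i$ would satisfy $\pi(X\g m)=0$, contrary to the
definition of $\g q$. So the image of $\Theta$ contains elements with arbitrary
leading terms of degrees $0$ and $1$. Taking products and using that the image
is closed, we obtain the claim.

Let $\Lambda_j$ be the quotient of the target by the $\g b$-invariant open subspace
$$
\{ \phi ;\: \phi(U_i(\g g)) \subset \Sigma_{j-i} \text{ for all } i \}.
$$
Then $A$ maps onto $\Lambda_j$, and $\dim \Lambda_j \ge c\, j^{\nu+r}$ for some
$c>0$. This proves the last assertion. Let $\zeta$ be the element of a Cartan
subalgebra of $\g b$ on which all simple roots equal $1$. Its eigenvalues on
$\Lambda_j$ are $O(j)$, so $\g n^{c'j}\Lambda_j=0$ for an integer $c'$ independent
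of $j$. On the other hand, $A/\g n^iA$ is spanned by $U_i(\g g)V_0$, where $V_0$ is
a complement to $\g nA$. By \eqref{growth}, $\dim \Lambda_j = O(j^n)$.
\end{proof}

Let ${\cal P}'$ be the conjugacy class of $\g p'$, and let $K'$ be the identity
component of the stabilizer of $\g p'$ in $K$. The $\g p'$-map
$\pi_j: A \to \Sigma/\Sigma_j$ induces a map from $A$ to the sections of a
homogeneous vector bundle on $K/K'$, which is a finite cover of the open
$K$-orbit in ${\cal P}'$. As $\g k + \g p' = \g g$, the kernel of this map is the
largest $\g g$-submodule of $\ker \pi_j$. The intersection of these kernels over
all $j$ is a proper invariant ideal, hence zero. Since $A$ has finite length,
{\em the map is injective for large $j$}.

The variety of isotropic $i$-planes in $\BB C^{n+2}$ has dimension
$i(n+2)-i(3i+1)/2$. So Proposition \ref{dim-prop} leaves the following
possibilities for ${\cal P}'$.
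\begin{enumerate}
\item[(a)]
A point; or $n=4$ and ${\cal P}'=\BB P^3$; or $n=6$ and ${\cal P}'$ is one of the
two quadrics of pure spinors. The complement of the open $K$-orbit is respectively
empty, two lines, or two copies of $\BB P^3$. So it has codimension at least two,
the open orbit is simply connected, and vector bundles on it have finite
dimensional spaces of sections. Thus $A$ is finite dimensional, $\nu=r=0$ and
$A=\Sigma$.
\item[(b)]
$n=3$ and ${\cal P}'=\BB P^3$. The open orbit is $PGL(2,\BB C)$, and
$\Spin(3,\BB C)$ is transitive on it and on $K/K'$. So $A$ has finite
$\Spin(3,\BB C)$-multiplicities.
\item[(c)]
${\cal P}'$ is the quadric of isotropic lines, so $\g p'=\g p$ and $\nu+r=n$.
Since $\g p$ is maximal, either $\g q = \g p$ and $\nu=0$, or $\g q = \g g$ and
$\nu=n$.
\end{enumerate}
It remains to identify $A$ in the two cases of (c).

\subsection{Current Algebras}

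Suppose that $\g q = \g p$ and $e=\dim \Sigma$ is finite. Then $A$ is a subalgebra of
$\Gamma(\Sigma)$ that maps onto the fiber $\Sigma$. Let
${\cal M} \subset \Gamma(\End \Sigma)$ be the algebra generated by the left and
right multiplications by elements of $A$. By Burnside's theorem it maps onto
$\End \Sigma$. Let $C \subset C_m$ be the unital algebra generated by the traces of
the elements of ${\cal M}$. It is $\g g$-invariant.

To see that $CA=A$ we use a device of Razmyslov \cite{R}. The Capelli polynomial
$$
c(a_1,\dots,a_{e^2}) = \sum_{\tau} \operatorname{sign}(\tau)\,
b_0 a_{\tau(1)} b_1 \cdots a_{\tau(e^2)} b_{e^2}
$$
does not vanish identically on $\End \Sigma$. It is alternating in
$e^2=\dim \End\Sigma$ arguments, so
$$
\sum_i c(a_1,\dots,ba_i,\dots,a_{e^2}) = e \tr(b) \cdot c(a_1,\dots,a_{e^2}).
$$
Hence its values on ${\cal M}$ span a non-zero $C$-module inside ${\cal M}$.
Applying them to $A$, we see that the invariant ideal
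$\{a \in A;\: Ca \subset A\}$ is non-zero. So it equals $A$.

Let $\kappa(a,b) \in C$ be the trace of the product of the left multiplications by
$a$ and $b$. This form is non-degenerate on $\Sigma$. Choose $a_1,\dots,a_e \in A$
mapping to a basis of $\Sigma$. Then $\delta = \det \kappa(a_i,a_j) \ne 0$, and
$\delta A \subset \bigoplus Ca_i$ by Cramer's rule. By Lemma \ref{scalar-lem},
$C$ is Noetherian, so $A$ is a finitely generated $C$-module of rank $e$.
Since $A$ is infinite dimensional, $C \ne \BB C$. Thus $C$ is $C^{\pm}$ or $C_{m'}$,
and $A$ is projective. One of its fibers is $\Sigma$, and the local flows of the
fields in $\g g$ identify all fibers as algebras. So $A$ is a current algebra.

\subsection{Vector Fields}

Suppose that $\g q = \g g$ and $\nu=n$. Then $\g g$ acts transitively on the formal
disk with stabilizer $\g p$. This identifies the disk with the formal neighborhood
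of $Z_0$. Being perfect, $\g g$ lies in $\Sigma$. The Euler field at $Z_0$ preserves
no volume form, and hence no symplectic form. There is no invariant contact
structure, because $\g g/\g p$ is irreducible under $\g p$. So $\Sigma=W_n$, and
$A$ is an invariant subalgebra of $\Gamma(\g g/\g p)=\Der C_m$ that is dense in
$W_n$. Consider the invariant algebra
$$
C = \{ f \in C_m ;\: fA \subset A \}.
$$

We show that $C \ne \BB C$. The differential operators of order at most two acting on
$W_n$ form a module $\hat\Gamma(E)$. The irreducible components of $E$ are those of
$S^j(\g g/\g p) \otimes \End(\g g/\g p)$, $j=0,1,2$, and have $\Delta=-j$.
The eigenvalue \eqref{Casimir} is positive on all of them except the scalars in
$\End(\g g/\g p)$. So some polynomial $\epsilon$ in $\Omega$ projects these operators
onto the multiplications by functions. On operators of order zero it equals
$\frac1n \tr$.

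For $x,y \in A$, the operator $\epsilon(\ad x \ad y)$ is a sum of operators
$\ad x' \ad y'$ with $x',y' \in A$, so it belongs to $C$. If $C=\BB C$, then by
continuity $\epsilon(\ad x \ad y)$ is constant for all $x,y \in W_n$. But
$\ad(f(z_1)\partial_1) = f\partial_1 - f'E_{11}$, and direct computation gives
$$
\ad(z_1^3\partial_1)\ad(\partial_1) - 2\ad(z_1^2\partial_1)\ad(z_1\partial_1)
+ \ad(z_1\partial_1)\ad(z_1^2\partial_1) = -4z_1E_{11}.
$$
The projection of this operator is $-4z_1/n$, which is not constant.

By Lemma \ref{scalar-lem}, $C$ is $C^{\pm}$ or $C_{m'}$. The identity
$x(f)y=[x,fy]-f[x,y]$ shows that $A \subset \Der C$. The quotient $(\Der C)/A$ is a
finitely generated $C$-module with a compatible action of $\g g$, hence projective.
It is a torsion module, since $A$ spans the tangent space at $Z_0$. So $A=\Der C$.
This completes the proof of Theorem \ref{main-thm}. \qed

\section{Applications to Spaces of Quaternionic Functions}  \label{Sect6}

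\subsection{The Spaces $\Zh$, ${\cal W}$ and ${\cal W}'$}

By \eqref{Casimir}, $\Omega$ acts by $-4$ on $\Zh$ and by $0$ on ${\cal W}$ and
${\cal W}'$. This restricts the possible algebras severely.

\begin{lem}  \label{negative-lem}
Let $A$ be a current algebra over $C$, or $A=\Der C$. Suppose that all eigenvalues
of $\Omega$ on $A$ are real and non-positive. Then they are all zero, and some
non-zero quotient of the $\g g$-module $A$ is an invariant $C$-submodule of $C_m$.
\end{lem}

\begin{proof}
The algebra $\Der C$ contains $\g g$, on which $\Omega=2n$. So $A$ is a current
algebra. It is dense in $\hat\Gamma(\Sigma)$, where $\Sigma$ is its fiber at a point
over $Z_0$. Hence the number \eqref{Casimir} is an eigenvalue of $\Omega$ on $A$ for
each irreducible component $(\Delta,\sigma)$ of the $\g p$-module $\Sigma$.
The trace form makes $\Sigma$ self-dual, so both numbers
$\Delta^2+c(\sigma) \pm n\Delta$ are real and non-positive. Therefore $\Delta=0$ and
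$\sigma$ is trivial. A non-zero $\g p$-map $\Sigma \to \BB C$ now induces a non-zero
$C$-linear equivariant map $A \to \Gamma(\BB C)=C_m$.
\end{proof}

\begin{thm}  \label{W-thm}
Let $\g g = \g{sl}(2,\HC)$, and let $M$ be a finite direct sum of copies of $\Zh$,
${\cal W}$ and ${\cal W}'$.
\begin{enumerate}
\item
No infinite dimensional subquotient of $M$ is a $\g g$-simple invariant algebra.
\item
On $M$, and on any quotient of $M$, every invariant Lie bracket is solvable and
every invariant associative multiplication is nilpotent.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A$ be a counterexample to the first part. By Theorem \ref{main-thm},
Lemma \ref{negative-lem} applies to $A$. In particular, $\Omega$ is nilpotent on
$A$, so we may drop the copies of $\Zh$. The inversion $Z \mapsto Z^{-1}$ acts on
$M$ and interchanges $C^+$ and $C^-$, so we may assume that $N \in C$.

The $SU(2) \times SU(2)$-invariant vectors are spanned by the functions
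$N(Z)^k \cdot Z$ in ${\cal W}'$ and $N(Z)^k \cdot Z^+$ in ${\cal W}$, where
$k \in \BB Z$ and $Z^+$ is the quaternionic conjugate. The Euler field
$\deg \in \g g$ acts on them with weights $2k+2$ and $2k+4$ respectively.
So these vectors have even weights. Those of weight $4$, namely $N(Z) \cdot Z$ and
$Z^+$, are polynomials of degree less than four and are annihilated by
$\square^2 \in U(\g g)$. Both properties pass to subquotients of $M$.

By Lemmas \ref{negative-lem} and \ref{scalar-lem}, some quotient of $A$ is a
submodule of $C_m$ containing $N^a$ with $a>2$. The weight $2a$ is even, so $a$ is an
integer. By \eqref{boxN}, this submodule contains $N^2$, and $\square^2N^2 \ne 0$.
This contradiction proves the first part.

Let $L$ be a quotient of $M$ with a non-solvable invariant bracket. Since $L$ has
finite length, its derived series stabilizes at a perfect ideal $I \ne 0$.
Let $I_1$ be a maximal proper invariant ideal of $I$. By the first part and
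Theorem \ref{main-thm}, $I/I_1$ is a finite dimensional simple Lie algebra.
The action of $\g g$ on it is trivial, because $\Omega$ is positive on non-trivial
irreducible finite dimensional modules.

We check that $I_1$ is an ideal of $L$. Its lower central series stabilizes, say
$I_1^k=I_1^{k+1}$. For $\delta=\ad x$, $x \in L$, we have
$\delta I_1^{k+1} \subset I_1^k$, so $\delta$ preserves $I_1^k$. Hence, for
$y_i \in I_1$,
$$
k!\, [\delta y_1,[\delta y_2,\dots,\delta y_k]] \equiv
\delta^k [y_1,[y_2,\dots,y_k]] \equiv 0 \pmod{I_1}.
$$
So $(\delta I_1+I_1)/I_1$ is a nilpotent ideal of $I/I_1$, and therefore zero.

We obtain a non-zero equivariant map $L \to \Der(I/I_1)$, and hence a non-zero
invariant linear functional on $M$. The $K$-finite duals of $\Zh$, ${\cal W}$,
${\cal W}'$ are $\Zh$, ${\cal W}'$, ${\cal W}$ \cite{FL1}. These have no invariant
vectors, since such a vector is a constant function and constants have weight
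$\Delta \ne 0$. This contradiction shows that $L$ is solvable.

Finally, let $A$ be a quotient of $M$ with an invariant associative multiplication.
Then the Lie algebra $\Mat_3(A)$ is solvable. Its $k$-th derived algebra contains
$A^{2^k}E_{ij}$ for $i \ne j$, so $A$ is nilpotent.
\end{proof}

\begin{rem}
Non-abelian brackets do exist: the map $\Zh^- \otimes \Zh^+ \to \Zh^0$ of \cite{FL3}
makes $\Zh$ a two-step nilpotent Lie algebra.

The $\HC$-valued Laurent polynomials do form a $\g g$-simple algebra under the
pointwise product, but for a different action:
$$
F(Z) \mapsto (cZ+d)^{-1} \cdot F(\tilde Z) \cdot (cZ+d).
$$
The analogues of loop algebras in Theorem \ref{main-thm} are the algebras
$\g a \otimes \Sh'$, with $\g a$ a finite dimensional simple Lie algebra, and their
twisted forms. The space ${\cal W}'$ of $1$-forms enters through central extensions:
by Kassel's theorem \cite{Ka}, the center of the universal central extension of
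$\g a \otimes \Sh'$ is ${\cal W}'$ modulo the exact forms.
\end{rem}

\subsection{Doubly Regular Functions and Symplectic Symmetry}

Let ${\cal F}^{\pm}$ and ${\cal G}^{\pm}$ be the irreducible spaces of left and right
doubly regular functions. Their $SU(2) \times SU(2)$-types are
$V_l \boxtimes V_{l+1}$ or $V_{l+1} \boxtimes V_l$, $l=0,\frac12,1,\dots$, where
$\dim V_l=2l+1$ \cite{FL2}. These spaces remain irreducible under
$\g{sp}(4,\BB C)$ \cite{FL4}. So restriction to the symmetric matrices embeds each of
them into $\Gamma(E)$ with $n=3$, $\Delta=2$ and $\sigma=V_1$.

\begin{thm}  \label{sp4-thm}
Let $\g g = \g{sp}(4,\BB C)$. Let $A$ be an infinite dimensional $(\g g,K)$-module of
finite length whose irreducible components are among ${\cal F}^{\pm}$,
${\cal G}^{\pm}$ and the trivial module. Then $A$ is not a $\g g$-simple invariant
algebra.
\end{thm}

\begin{proof}
Suppose that it is. The module $A$ is a Laurent module, and $\Omega$ is nilpotent on it
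by \eqref{Casimir}. Under $\Spin(3,\BB C)$, the type $V_l \boxtimes V_{l+1}$ decomposes
as $V_1 \oplus V_2 \oplus \dots \oplus V_{2l+1}$. So $V_1$ occurs in $A$ infinitely
often, and $A$ belongs to the list of Theorem \ref{main-thm}.
By Lemmas \ref{negative-lem} and \ref{scalar-lem} (combined with $\iota$ if $C=C^-$),
some quotient of $A$ contains $N^a$ with $a \ne 0$. But the doubly regular functions
contain no $\Spin(3,\BB C)$-invariant vectors, so all such vectors in $A$ have weight
zero.
\end{proof}

\end{document}
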